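\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\bk}[1]{\langle #1\rangle}

\title{Cumulants of Random Fully Connected Neural Networks at All Depths and the Double Scaling Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint cumulants of the outputs, and of their input derivatives, in a Gaussian fully connected network of width $n$ and depth $L$. Hanin proved that the $2k$-th cumulants are $O(n^{1-k})$ at fixed depth, provided that the non-linearity is smooth or the limiting covariance is non-degenerate. We remove this proviso. For critically tuned tanh-like networks we then prove the bound $Ce^{CL/n}L^{-1}n^{1-k}$ for all $L$ and $n$, and we show that the standardized $2k$-th cumulant of a neuron is asymptotic to $((k-1)!)^2(2L/n)^{k-1}$ when $1\ll L\ll n$. We also identify the limit of these networks as $L/n\to\xi\in[0,\infty)$, jointly in finitely many inputs and derivatives. This proves Hanin's double scaling conjecture for tanh-like networks. For general critical networks the conjecture is false: at a positive critical variance, its prediction for cumulants holds only if the non-linearity is $1$-homogeneous.
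\end{abstract}

\section{Introduction}

The neural networks used in practice are both wide and deep, and their training starts from random weights. The law of a random network is therefore a basic object in the theory of deep learning. At fixed depth $L$ and infinite width $n$ it is a Gaussian process \cite{Neal,Lee}. Physical arguments \cite{Yaida,RYH} predict that, in a well-tuned network, the distance from this limit is governed by the ratio $L/n$.

Hanin \cite{H} made the expansion in $1/n$ rigorous. His main theorem bounds the $2k$-th cumulants by $O(n^{1-k})$, with a constant that depends on $L$ in an unspecified way. It therefore gives no information when $L$ grows with $n$, and he formulated a conjecture for that regime. Our results are as follows.

\begin{itemize}
\item Hanin's bound holds with no smoothness or non-degeneracy hypothesis (Theorem \ref{T:fixed}).
\item For critical tanh-like networks we determine its dependence on depth, for all orders, inputs and derivatives (Theorem \ref{T:uniform}). At a single input we compute the leading constant at every order (Theorem \ref{T:constants}).
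\item The same networks have an explicit limit as $L/n\to\xi$ (Theorem \ref{T:limit}). Together with Theorem \ref{T:constants}, this proves the conjecture for them.
\item The conjecture fails for general critical networks. At a positive critical variance we determine exactly when its first part holds (Theorem \ref{T:positive}).
\end{itemize}

We fix notation and state the conjecture in \S\ref{S:background}. The results are in \S\ref{S:results} and \S\ref{S:univ}, and \S\ref{S:overview} outlines the proofs.

\section{Background and Motivation}\label{S:background}

\subsection{Random Networks and Their Jets}

Fix an input dimension $n_0$, a function $\sigma:\R\to\R$, and constants $C_b\ge0$, $C_W>0$. The network is
\[
z^{(1)}(x)=b^{(1)}+W^{(1)}x,\qquad z^{(\ell+1)}(x)=b^{(\ell+1)}+W^{(\ell+1)}\sigma(z^{(\ell)}(x))\in\R^{n_{\ell+1}},
\]
with independent $W^{(\ell)}_{ij}\sim\cN(0,C_W/n_{\ell-1})$ and $b_i^{(\ell)}\sim\cN(0,C_b)$. We assume $n_\ell\ge n$ for $\ell\ge1$ and study finitely many neurons in layer $L$.

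Fix finitely many inputs $x_\alpha$ and an integer $r\ge0$. We always assume that $\sigma,\sigma',\dots,\sigma^{(r)}$ are Borel and polynomially bounded. The last of these may exist only almost everywhere; we then fix a polynomially bounded version and use it in the chain rule.

The \emph{jet} of a function $u(x)$ is the list of its Taylor polynomials of degree $r$ at the points $x_\alpha$. Jets form a finite-dimensional commutative algebra $\cR$ with coordinates $u_{\alpha,J}=\partial^Ju(x_\alpha)/J!$, $|J|\le r$. We call the $u_{\alpha,0}$ the \emph{constant terms}. For a scalar function $f$, the jet $f(u)$ is defined by the chain rule. The jet of a kernel $G(x,x')$ lies in the algebra $\cR\otimes\cR$, and we also view it as a matrix. Restriction to the diagonal $x=x'$ is the homomorphism
\[
\mu:\cR\otimes\cR\to\cR,\qquad \mu(u\otimes v)=uv.
\]
We use the submultiplicative norms $|u|=\max_\alpha\sum_J|u_{\alpha,J}|$ and $|G|=\max_{\alpha,\alpha'}\sum_{J,J'}|G_{\alpha J,\alpha'J'}|$. Let $\cP\subset\cR\otimes\cR$ be the cone of positive semi-definite matrices. For $G\in\cP$, write $\bk{\cdot}_G$ for the average over $z\sim\cN(0,G)$ in $\cR$.

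Given the earlier layers, the jets $z_j^{(\ell)}$ are iid $\cN(0,G_\ell)$. Here $G_1$ is the jet of $C_b+C_W\,x\cdot x'/n_0$, and
\begin{equation}\label{E:chain}
G_{\ell+1}=\frac1{n_\ell}\sum_{j=1}^{n_\ell}h(z_j^{(\ell)}),\qquad h(z)=C_b\,1\otimes1+C_W\,\sigma(z)\otimes\sigma(z).
\end{equation}
The infinite width covariance is given by $K_1=G_1$ and $K_{\ell+1}=\bk{h}_{K_\ell}$. For one input and $r=0$, all of these objects are real numbers.

\subsection{Criticality and the Questions Addressed in this Article}

For a scalar $K\ge0$ put $F(K)=C_b+C_W\bk{\sigma^2}_K$. The network is \emph{critical at} $K_*\ge 0$ if
\[
F(K_*)=K_*,\qquad F'(K_*)=C_W\bk{(\sigma')^2}_{K_*}=1 .
\]
The following is the $K_*=0$ universality class of \cite{RYH,H}, with smoothness understood to include polynomial growth of all derivatives.

\begin{assumption}\label{A:class}
The function $\sigma$ is odd and smooth, and each of its derivatives is polynomially bounded. Moreover $\sigma'(0)\ne0$ and $a:=-\sigma'''(0)/\sigma'(0)>0$. We take $C_b=0$ and $C_W=\sigma'(0)^{-2}$, and require $F(K)<K$ for all $K>0$. The inputs $x_\alpha$ are non-zero.
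\end{assumption}

To control moments we also use a growth condition. Some condition of this kind is necessary (Proposition \ref{P:sharp}).

\begin{assumption}\label{A:growth}
The derivative $\sigma'$ is bounded, and $\limsup_{K\to\infty}F(K)/K<1$.
\end{assumption}

Both assumptions hold for $\tanh$, $\arctan$, $\operatorname{erf}$ and $\sin$. Write $\kappa_j(Y)$ for the $j$-th cumulant of $Y$. At a single input set
\[
\widehat\kappa_{2k}^{(L)}=\frac{\kappa_{2k}(z_1^{(L)}(x))}{(2k-1)!!\,K_L^k}.
\]

\begin{conjecture}[Hanin {\cite[Conjecture 4.3]{H}}]\label{C:H}
Consider a critical network with all widths equal to $n$, and fix $x\neq0$.
\begin{itemize}
\item[(a)] For each $k\ge2$ there is $C_{2k}>0$, depending only on the universality class, such that $\widehat\kappa_{2k}^{(L)}\sim C_{2k}(L/n)^{k-1}$ as $L\to\infty$ and $L/n\to0$.
\item[(b)] If $n,L\to\infty$ and $L/n\to\xi\in[0,\infty)$, then $z_1^{(L)}(x)/\sqrt{K_L}$ converges to a law depending only on $\xi$ and $\sigma$.
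\end{itemize}
\end{conjecture}

In \cite{H}, part (a) is written without corrections in $1/L$, although these are present already for $k=2$. Part (b) is written there without the normalization, in which case the limit for $\tanh$ is a point mass. Our counterexamples to (a) and (b) apply to both formulations.

\section{Results}\label{S:results}

Odd cumulants vanish by symmetry. For $|J_1|,\dots,|J_{2k}|\le r$ and arbitrary neuron indices, let
\[
\mathcal K_{2k}^{(L)}=\kappa\Big(\partial^{J_1}z^{(L)}_{i_1}(x_{\alpha_1}),\dots,\partial^{J_{2k}}z^{(L)}_{i_{2k}}(x_{\alpha_{2k}})\Big).
\]

\begin{theorem}[cumulants at fixed depth]\label{T:fixed}
For any $\sigma,C_b,C_W$ and inputs as in \S\ref{S:background}, and any fixed $k,L$, we have $\mathcal K_{2k}^{(L)}=O(n^{1-k})$.
\end{theorem}

This is \cite[Theorem 3.1]{H} without its hypothesis that either $\sigma$ is smooth or every $K_\ell$ is non-degenerate. The first layer is affine, so that hypothesis excludes ReLU networks with more than $n_0+1$ inputs, or with derivatives taken at two inputs.

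\begin{theorem}[cumulants at all depths]\label{T:uniform}
Under Assumptions \ref{A:class} and \ref{A:growth}, for each $k\ge1$ there is $C=C(k,r,\sigma,\{x_\alpha\})$ such that
\[
\big|\mathcal K_{2k}^{(L)}\big|\le \frac{C\,e^{CL/n}}{L\,n^{k-1}}\qquad\text{for all }L,n\ge1 .
\]
If $J_1=\dots=J_{2k}=0$ and $n\ge C$, the factor $e^{CL/n}$ can be omitted.
\end{theorem}

Since $K_L$ is of order $1/L$, the standardized cumulants are $O((L/n)^{k-1})$ for $L=O(n)$. This order is attained.

\begin{theorem}[the leading constants]\label{T:constants}
Suppose Assumptions \ref{A:class} and \ref{A:growth} hold and all widths equal $n$. For $k\ge2$ and $2\le L\le n$,
\[
\widehat\kappa_{2k}^{(L)}=\Big(\frac Ln\Big)^{k-1}\Big(C_{2k}+O\Big(\frac Ln+\frac{\log L}{L}\Big)\Big),\qquad C_{2k}=\frac{2^{k-1}((k-1)!)^2}{(2k-1)!!},
\]
where the implicit constant depends only on $k,\sigma,x$. Equivalently, with $C_2=1$,
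\[
\sum_{k\ge1}C_{2k}\frac{\theta^k}{k!}=\arcsin^2\sqrt\theta .
\]
\end{theorem}

\begin{remark}
We obtain $C_4=2/3$, $C_6=16/15$ and $C_8=96/35$. The first agrees with \cite{Yaida,H}. The other two correct the values $28/15$ and $8756/315$ in \cite[Corollary 4.1]{H}. For $C_6$ the discrepancy comes from the sixth cumulant recursion in \cite[Corollary 3.4]{H}. There the coefficient $-3/8$ of $T_{4,1}(\chi_{||}\kappa_4)^2$ should be $3/4$, because the fourth order term of the expansion contributes a further $9/8$.
\end{remark}

We now compare these results with earlier work.
\begin{itemize}
\item At fixed depth, optimal total variation rates \cite{FHMNP,CP} and Edgeworth expansions \cite{Celli2,NO} are known under non-degeneracy assumptions. Celli \cite{Celli1} gives Gaussian approximation bounds with explicit dependence on depth, which do not address the regime $L/n\to\xi>0$.
\item At a physics level of rigor, the scaling in $L/n$ is due to Yaida \cite{Yaida} and to Roberts, Yaida and Hanin \cite{RYH}. See \cite{BCCZ} for a diagrammatic approach. Hanin \cite{H} treats $k\le4$, up to errors whose dependence on $L$ is not controlled.
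\item Limits at fixed $L/n$ are known for linear and ReLU networks \cite{HN,BLR,LN}. Li, Nica and Roy \cite{LNR} derived a covariance SDE for \emph{shaped} networks, whose non-linearity tends to the identity as $n\to\infty$. That is the closest antecedent of Theorem \ref{T:limit} below. Our $\sigma$ is fixed, and our limit solves an equation of the same type but enters from infinity.
\end{itemize}

\section{Criticality and Universality at Large Depth}\label{S:univ}

\subsection{Tanh-like Networks}

Under Assumption \ref{A:class}, the limit $\rho=\lim_{\ell\to\infty}a\ell K_\ell\in\cP$ exists and satisfies $\mu\rho=1$ (Lemma \ref{L:infinite}). Let $d=\dim\cR$, let $\beta_t$ be a $d\times d$ matrix of independent standard Brownian motions, and define
\begin{equation}\label{E:H}
\mathcal H_t=g_t^Tg_t,\qquad dg_t=\Big(\frac{d\beta_t}{\sqrt2}-\frac d4\,dt\Big)g_t,\qquad g_0=\rho^{1/2}.
\end{equation}
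This is the covariance of a \emph{linear} network in the double scaling limit \cite{LNR,BLR}, started from $\rho$.

\begin{theorem}[the double scaling limit]\label{T:limit}
Suppose Assumption \ref{A:class} holds and all widths equal $n$. Let $n,L\to\infty$ with $L/n\to\xi\in[0,\infty)$. Then, jointly for finitely many $i$, the jets converge in law:
\[
\sqrt{aL}\;z_i^{(L)}\ \Longrightarrow\ \Big(\int_0^1\mu\mathcal H_{\xi s}\,ds\Big)^{-1/2}y_i ,
\]
where, given $\mathcal H$, the $y_i$ are iid $\cN(0,\mathcal H_\xi)$. In particular, at a single input,
\[
\frac{z_1^{(L)}(x)}{\sqrt{K_L}}\ \Longrightarrow\ Z\,\Big(\int_0^1e^{\sqrt{2\xi}\,w_s+\xi s}\,ds\Big)^{-1/2},
\]
where $Z$ is standard normal and $w$ is an independent standard Brownian motion. If Assumption \ref{A:growth} also holds, all moments converge.
\end{theorem}

Thus a deep tanh network is a deep linear network divided, at each input, by the root mean square of that linear network's amplitude over all layers. The single-input limit depends on neither $\sigma$ nor $x$. The integral in it is a classical exponential functional of Brownian motion \cite{Yor}.

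Theorem \ref{T:limit} proves Conjecture \ref{C:H}(b) on the whole $K_*=0$ class, and Theorem \ref{T:constants} proves (a) under Assumption \ref{A:growth}. Neither that assumption nor the exponential factor in Theorem \ref{T:uniform} can simply be dropped.

\begin{proposition}\label{P:sharp}
(i) Conjecture \ref{C:H}(a) fails for some $\sigma$ satisfying Assumption \ref{A:class}.

(ii) Suppose Assumptions \ref{A:class} and \ref{A:growth} hold, $n_0\ge2$, and $x=(1,0,\dots,0)$. In the limit of Theorem \ref{T:limit}, the sixth moment of $\sqrt L\,\partial_2z_1^{(L)}(x)$ is at least $ce^{3\xi}$, with $c>0$ independent of $\xi$.
\end{proposition}

\subsection{Networks with Positive Critical Variance}

\begin{theorem}[the conjecture when $K_*>0$]\label{T:positive}
Let $\sigma$ be locally absolutely continuous with polynomially bounded derivative. Suppose the network is critical at $K_*>0$, all widths equal $n$, and the input satisfies $K_1=K_*$.
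\begin{itemize}
\item[(i)] Conjecture \ref{C:H}(a) holds if and only if $\sigma(t)=a_+t\mathbf 1_{t>0}+a_-t\mathbf 1_{t<0}$ for some $a_\pm\in\R$. In that case $C_{2k}=k^{k-2}v^{k-1}$, where $v=6(a_+^4+a_-^4)/(a_+^2+a_-^2)^2-1$.
\item[(ii)] Conjecture \ref{C:H}(b) fails for $\sigma(t)=t^2-1$, $C_b=1/2$, $C_W=1/4$, $K_*=1$. Although $K_L=1$ for all $L$, we have $|z_1^{(L)}(x)|\to\infty$ in probability whenever $L/n\to\xi>0$.
\end{itemize}
\end{theorem}

For $1$-homogeneous $\sigma$, part (b) of the conjecture was already known \cite{HN,H}. The new content of (i) is mainly the converse, which covers the critical points of GELU and SWISH with $K_*>0$ found in \cite{RYH}.

We do not track how the constant in Theorem \ref{T:uniform} depends on $k$. Nor do we obtain depth-uniform bounds for ReLU at several inputs, or treat critical points $K_*=0$ outside Assumption \ref{A:class}.

\section{Overview of Proofs}\label{S:overview}

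As in \cite{H}, we work with the Markov chain \eqref{E:chain} and combine the law of total cumulance with Taylor expansion. Three further ideas are needed.
\begin{itemize}
\item With overwhelming probability, $G_\ell$ has the same range as $K_\ell$. Degenerate directions can therefore be ignored.
\item In a tanh-like network, multiplying the neurons by a suitable random function of $x$ cancels the cubic term of $\sigma$ on average. What remains is a linear network with summable errors. This gives the limit law and moment bounds uniform in depth.
\item The recursion for the $k$-th cumulant involves cumulants of higher order, so it does not close. The moment bounds control all sufficiently high orders, and a downward induction then gains one power of $L/n$ at a time.
\end{itemize}

\section{Background}

Constants $c,C$ never depend on $n$. Except in \S\ref{S:fixed}, they do not depend on the depth either. We write $\|\cdot\|_p$ for the $L^p$ norm, with $p\geq2$, and $\E_\ell$ for expectation given $G_1,\dots,G_\ell$. For martingale differences $\zeta_j$ we use the Burkholder--Davis--Gundy inequality in the form
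\begin{equation}\label{E:BDG}
\Big\|\max_{\ell}\Big|\sum_{j\le\ell}\zeta_j\Big|\Big\|_p^2\le C_p\sum_j\|\zeta_j\|_p^2 .
\end{equation}

\subsection{Properties of Cumulants}

For a random vector $Y$, let $\kappa_k(Y)$ be the tensor of joint cumulants of order $k$. The law of total cumulance \cite{Br} states that
\[
\kappa(Y_1,\dots,Y_k)=\sum_\pi\kappa\big(\kappa(Y_i,\,i\in S\mid\mathcal F):S\in\pi\big),
\]
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. We need two consequences.

First, since the neurons are conditionally Gaussian, $\mathcal K_{2k}^{(L)}$ is a fixed linear combination of entries of $\kappa_k(G_L)$. At a single input, $\kappa_{2k}(z_1^{(L)})=(2k-1)!!\,\kappa_k(G_L)$. It therefore suffices to study $G_L$.

Second, let $c_b(G)$ be the $b$-th cumulant tensor of $h(z)$ under $\bk{\cdot}_G$. Then
\begin{equation}\label{E:total}
\kappa_k(G_{\ell+1})=\sum_\pi n_\ell^{|\pi|-k}\,\kappa\big(c_{|S|}(G_\ell):S\in\pi\big),
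\end{equation}
where $c_{|S|}$ carries the tensor indices in $S$.

We also use the Leonov--Shiryaev formula \cite{LS}. If $M_1,\dots,M_b$ are non-constant monomials in the coordinates of a random vector $\delta$, then
\begin{equation}\label{E:LS}
\kappa(M_1,\dots,M_b)=\sum_\nu\prod_{S\in\nu}\kappa(\delta_S).
\end{equation}
Here $\nu$ runs over the partitions of the set of all factors whose blocks connect the $b$ monomials. A block meeting $j$ monomials lowers the number of connected components by at most $j-1$. Hence
\begin{equation}\label{E:connect}
\sum_{S\in\nu}(|S|-1)\ge b-1,
\end{equation}
with equality only if no block contains two factors of the same monomial.

\subsection{Lemmata}

Consider a family of random vectors $\delta$ and numbers $\epsilon\in(0,1]$, with $\|\delta\|_p=O(\epsilon^{1/2})$ for all $p$. Call $Y$ \emph{expandable} if for every $N$ there is a polynomial $P_N$, with degree and coefficients bounded over the family, such that $\|Y-P_N(\delta)\|_p=O(\epsilon^N)$ for all $p$.

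\begin{lemma}\label{L:delta}
Let $1\le s\le\infty$. Suppose that $\E\delta=O(\epsilon)$ and $\kappa_j(\delta)=O(\epsilon^{\min(j-1,s)})$ for all $j\ge2$. Let $Y_1,\dots,Y_b$ be expandable.
\begin{itemize}
\item[(i)] We have $\kappa(Y_1,\dots,Y_b)=O(\epsilon^{\min(b-1,s)})$.
\item[(ii)] Suppose also that $b\ge s+2$, that $\kappa_j(\delta)=O(\epsilon^{s+1})$ for all $j>b$, and that the polynomials for some $Y_i$ have no linear term. Then $\kappa(Y_1,\dots,Y_b)=O(\epsilon^{s+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $b=1$ is trivial. For $b\geq 2$, H\"older's inequality and multilinearity reduce the claims to non-constant monomials. Then (i) follows from \eqref{E:LS} and \eqref{E:connect}.

In (ii) there are more than $b$ factors, so the one-block partition contributes $O(\epsilon^{s+1})$. Now let $\nu$ have several blocks. Every block contributes $O(\epsilon)$. If some block has $|S|-1\ge s$, it contributes $O(\epsilon^s)$, and the product is $O(\epsilon^{s+1})$. Otherwise \eqref{E:connect} bounds the product by $O(\epsilon^{b-1})=O(\epsilon^{s+1})$.
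\end{proof}

For the rest of this section, Assumption \ref{A:class} is in force. Put
\[
\phi=\frac{\sigma}{\sigma'(0)},\qquad X_\ell=a\ell G_\ell,\qquad \bar X_\ell=a\ell K_\ell,\qquad m(X)=\tfrac12(\mu X\otimes1+1\otimes\mu X).
\]
Call a family of smooth functions $u_\ell$ on $\cP$ \emph{tame} if $|D^ju_\ell(X)|\le C_j(1+|X|)^{C_j}$ for all $j\ge0$, uniformly in $\ell$. Write $O_t(\ell^{-j})$ for $\ell^{-j}$ times a tame family. Since $\cP$ is convex, Taylor's formula applies to tame functions.

\begin{lemma}\label{L:tame}
The $b$-th conditional cumulant tensor of $X_{\ell+1}$ is $n_\ell^{1-b}c_{b,\ell}(X_\ell)$, where $c_{b,\ell}$ is tame. The conditional mean $f_\ell=c_{1,\ell}$ satisfies
\begin{equation}\label{E:f}
f_\ell(X)=X+\ell^{-1}(1-m(X))X+O_t(\ell^{-2}).
\end{equation}
For one input and $r=0$, we have $c_{2,\ell}(X)=2X^2+O_t(\ell^{-1})$.
\end{lemma}

\begin{proof}
Let $u$ be smooth with polynomially bounded derivatives. Gaussian integration by parts shows that the derivative of $\bk{u}_G$ in the direction $Y$ is $\frac12\sum_{i,j}Y_{ij}\bk{\partial_i\partial_ju}_G$. This extends to degenerate $G$ by adding a small multiple of the identity and passing to the limit. If $u$ vanishes to order $2b$ at $0$, it follows that
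\[
|D^j\bk{u}_G|\le C|G|^{\max(b-j,0)}(1+|G|)^C.
\]
Say that a function of $G$ obeying these bounds has \emph{order} $b$. Orders add under products, so $c_b$ has order $b$. If $U$ has order $b$, then $\ell^bU(X/a\ell)$ is tame. This proves the first claim, with $c_{b,\ell}(X)=(a(\ell+1))^bc_b(X/a\ell)$.

In $\cR$ we have $\phi(z)=z-\frac a6z^3+O(|z|^5)$. Wick's formula gives $\bk{z^3\otimes z}_G=3(\mu G\otimes1)G$. Therefore
\begin{equation}\label{E:c1}
c_1(G)=G-a\,m(G)G+(\text{order }3).
\end{equation}
In the scalar case, similarly, $c_2(G)=2G^2+(\text{order }3)$. Rescaling gives the remaining claims.
\end{proof}

\begin{lemma}\label{L:infinite}
There is $\rho\in\cP$ with $\mu\rho=1$ such that $\bar X_\ell=\rho+O(\ell^{-1}\log(\ell+1))$. The derivatives $T_\ell=Df_\ell(\bar X_\ell)$ satisfy $\|T_\ell-I\|\le C/\ell$, and $\|T_\ell T_{\ell-1}\cdots T_j\|\le C$ for all $j\le\ell$.
\end{lemma}

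The proof is in Appendix \ref{A:infinite}.

\section{Proof of Theorem \ref{T:fixed}}\label{S:fixed}

By polynomial growth, each $G_\ell$ has moments of all orders bounded uniformly in $n$. Let $V_\ell$ be the range of $K_\ell$, and let $\mathcal S_\ell$ be the space of symmetric matrices with range in $V_\ell$. Choose a closed ball $U_\ell$ in $\mathcal S_\ell$, centered at $K_\ell$, whose elements are all positive definite on $V_\ell$. The measures $\cN(0,G)$, $G\in U_\ell$, have positive densities on $V_\ell$ that depend smoothly on $G$. So they are mutually equivalent, and every $c_b$ is smooth on $U_\ell$.

If $v\perp V_{\ell+1}$, then $\bk{v^Th(z)v}_{K_\ell}=0$. Since $h(z)\in\cP$, we get $h(z)v=0$ almost surely under $\cN(0,K_\ell)$. By equivalence, the same holds under $\cN(0,G)$ for every $G\in U_\ell$. Hence
\begin{equation}\label{E:range}
G_\ell\in U_\ell\quad\Longrightarrow\quad G_{\ell+1}\in\mathcal S_{\ell+1}\quad\text{almost surely.}
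\end{equation}

Put $\Delta_\ell=G_\ell-K_\ell$. We prove by induction on $\ell$ that, for all $k\ge2$ and all $p$,
\begin{equation}\label{E:fixed}
\E\Delta_\ell=O(n^{-1}),\qquad \kappa_k(\Delta_\ell)=O(n^{1-k}),\qquad \Prob(G_\ell\notin U_\ell)=O(n^{-p}).
\end{equation}
This is trivial for $\ell=1$. Assume it at layer $\ell$. Moments are polynomials in cumulants, so $\|\Delta_\ell\|_p=O(n^{-1/2})$.

Each $c_b(G_\ell)$ is expandable in $\Delta_\ell$ with $\epsilon=1/n$. Indeed, take its Taylor polynomials on $\mathcal S_\ell$, composed with a projection onto $\mathcal S_\ell$. On $\{G_\ell\in U_\ell\}$ use Taylor's theorem, and off this event use polynomial growth and H\"older's inequality.

It follows that $\E\Delta_{\ell+1}=\E c_1(G_\ell)-c_1(K_\ell)=O(n^{-1})$. By Lemma \ref{L:delta}(i) with $s=\infty$, each term of \eqref{E:total} is $O(n^{|\pi|-k}n^{1-|\pi|})=O(n^{1-k})$. Consequently $\|\Delta_{\ell+1}\|_p=O(n^{-1/2})$. Markov's inequality and \eqref{E:range} now give the last part of \eqref{E:fixed} at layer $\ell+1$. \qed

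\section{Proof of Theorem \ref{T:uniform}}

Put $\delta_\ell=X_\ell-\bar X_\ell$ and $\xi_\ell=\ell/n$. Since $\bar X_{\ell+1}=f_\ell(\bar X_\ell)$, equation \eqref{E:f} gives
\begin{equation}\label{E:lin}
\delta_{\ell+1}=T_\ell\delta_\ell+\ell^{-1}q_\ell(X_\ell)+\zeta_\ell,\qquad\delta_1=0 .
\end{equation}
Here $\zeta_\ell=X_{\ell+1}-f_\ell(X_\ell)$ is a martingale difference, and $q_\ell$ is tame and vanishes to second order at $\bar X_\ell$. In \S\ref{S:near} and \S\ref{S:gauge} we use only Assumption \ref{A:class}.

\subsection{Fluctuations Near the Infinite Width Trajectory}\label{S:near}

\begin{lemma}\label{L:near}
There is $\eta\in(0,1/8]$ such that, with $\tau=\min\{\ell:|\delta_\ell|>\eta\}$, for all $p,L,n$,
\[
\Big\|\max_{\ell\le L\wedge\tau}|\delta_\ell|\Big\|_p\le C_p\,\xi_L^{1/2},\qquad \Prob(\tau\le L)\le C_p\,\xi_L^{p/2}.
\]
\end{lemma}

\begin{proof}
For $\ell<\tau$ we have $|q_\ell(X_\ell)|\le C\eta|\delta_\ell|$. Also $\E_\ell|\zeta_\ell|^p\le C_pn^{-p/2}$, because $\zeta_\ell$ is a centered average of conditionally iid terms with bounded moments. So $Z_\ell=\sum_{j<\ell\wedge\tau}\zeta_j$ satisfies $\|\max_{\ell\le L}|Z_\ell|\|_p\le C_p\xi_L^{1/2}$ by \eqref{E:BDG}. For $\ell<\tau$,
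\[
\delta_{\ell+1}-Z_{\ell+1}=T_\ell(\delta_\ell-Z_\ell)+(T_\ell-I)Z_\ell+\ell^{-1}q_\ell(X_\ell).
\]
By Lemma \ref{L:infinite} there is $C_0$, independent of $p$ and $\eta$, such that
\[
|\delta_\ell|\le|Z_\ell|+C_0\sum_{j<\ell}\frac{|Z_j|+\eta|\delta_j|}{j}\qquad\text{for }\ell\le\tau .
\]
Let $u_L$ be the norm in the statement. Since $\sum_{j<L}j^{-1/2}\le2\sqrt L$, we obtain
\[
u_L\le C_p'\xi_L^{1/2}+C_0\eta\sum_{j<L}u_j/j.
\]
If $C_0\eta\le1/4$, induction on $L$ gives $u_L\le2C_p'\xi_L^{1/2}$. The second bound is Markov's inequality.
\end{proof}

\subsection{Reduction to a Linear Network}\label{S:gauge}

Let $n$ be large and put $\ell_1=\lceil\sqrt n\rceil$. By Lemma \ref{L:near}, the event $\{\tau>\ell_1\}$ has probability $1-O(n^{-p})$ for every $p$. In this subsection we condition on it. Then $X_{\ell_1}$ is bounded, and the constant terms of $\mu X_{\ell_1}$ exceed $3/4$.

For $\ell\ge\ell_1$ define $A_\ell,B_\ell\in\cR$ and $H_\ell\in\cP$ by
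\[
A_{\ell_1}=\ell_1,\qquad A_{\ell+1}=A_\ell(1+a\mu G_\ell),\qquad B_\ell=A_\ell/\ell,\qquad H_\ell=a\,(A_\ell^{1/2}\otimes A_\ell^{1/2})\,G_\ell .
\]
The constant terms of $A_\ell$ are positive, so its powers are defined. We have $H_{\ell_1}=X_{\ell_1}$ and $A_{\ell+1}=A_\ell+\mu H_\ell$. Hence
\begin{equation}\label{E:undo}
B_\ell=\frac1\ell\Big(\ell_1+\sum_{j=\ell_1}^{\ell-1}\mu H_j\Big),\qquad X_\ell=(B_\ell^{-1/2}\otimes B_\ell^{-1/2})\,H_\ell .
\end{equation}
Set $\Theta_\ell=1+|H_\ell|+|B_\ell|+\max_\alpha(B_\ell)_{\alpha,0}^{-1}$. Then $|B_\ell^{\pm1/2}|$ and $|X_\ell|$ are at most $C\Theta_\ell^C$.

The jets $y_j=(aA_\ell)^{1/2}z_j^{(\ell)}$ are conditionally iid $\cN(0,H_\ell)$. Write $H_{\ell+1}=H_\ell+\omega_\ell+R_\ell$, where
\[
\omega_\ell=\frac1{n_\ell}\sum_jy_j\otimes y_j-H_\ell,\qquad
R_\ell=a(A_\ell^{1/2}\otimes A_\ell^{1/2})\frac1{n_\ell}\sum_j\Big(\Gamma_\ell\,h(z_j^{(\ell)})-z_j^{(\ell)}\otimes z_j^{(\ell)}\Big),
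\]
and
\[
\Gamma_\ell=(1+a\mu G_\ell)^{1/2}\otimes(1+a\mu G_\ell)^{1/2}=1+a\,m(G_\ell)+O(\ell^{-2}\Theta_\ell^C).
\]
By \eqref{E:c1}, the quadratic terms in $\Gamma_\ell c_1(G_\ell)-G_\ell$ cancel. So each summand in $R_\ell$ has conditional mean $O(\ell^{-3}\Theta_\ell^C)$. Its conditional $L^p$ norm is $O(\ell^{-2}\Theta_\ell^C)$, and the prefactor is $O(\ell\,\Theta_\ell^C)$. Thus there is $D\ge1$, independent of $p$, such that
\[
|\E_\ell R_\ell|\le C\ell^{-2}\Theta_\ell^D,\qquad \big(\E_\ell|R_\ell-\E_\ell R_\ell|^p\big)^{1/p}\le C_p\,\ell^{-1}n^{-1/2}\Theta_\ell^D .
\]

Let $\tau_1$ be the first $\ell\ge\ell_1$ with $\Theta_\ell^D>n^{1/4}$. Summing these bounds and using \eqref{E:BDG} gives
\begin{equation}\label{E:R}
\Big\|\sup_\ell\Big|\sum_{\ell_1\le j<\ell\wedge\tau_1}R_j\Big|\Big\|_p\le C_p\,n^{-1/4}.
\end{equation}
Next, $\E_\ell\omega_\ell=0$ and $\E_\ell|\omega_\ell|^p\le C_p|H_\ell|^pn^{-p/2}$. So $u_L=\|\max_{\ell_1\le\ell\le L}|H_{\ell\wedge\tau_1}-H_{\ell_1}|\|_p$ satisfies
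\[
u_L^2\le C_pn^{-1/2}+\frac{C_p}n\sum_{\ell_1\le j<L}(1+u_j^2).
\]
Since $n^{-1/2}\le\xi_L$ for $L\ge\ell_1$, Gronwall's inequality yields
\begin{equation}\label{E:Hbound}
u_L\le C_p\,\xi_L^{1/2}e^{C_p\xi_L}.
\end{equation}

It remains to bound $B_\ell$ from below. Let $\tau_2$ be the first $\ell\geq\ell_1$ at which a constant term of $\mu H_{\ell\wedge\tau_1}$ is below $1/2$. By \eqref{E:Hbound}, $\Prob(\tau_2\le j)\le C_p(j/n)^{p/2}$ for all $j\le n$ and all $p$. Hence $n/\tau_2$ has bounded moments of all orders. The constant terms of $\mu H_j$ are non-negative, so \eqref{E:undo} gives, for $\ell_1\le\ell\le L\wedge\tau_1$,
\[
(B_\ell)_{\alpha,0}^{-1}\le2(1+L/\tau_2),\qquad |B_\ell|\le1+\max_{\ell_1\le j\le\ell}|H_j| .
\]
Combining these bounds with \eqref{E:Hbound}, and then applying Markov's inequality, we find for all $p$ that
\begin{equation}\label{E:Theta}
\Big\|\max_{\ell_1\le\ell\le L\wedge\tau_1}\Theta_\ell\Big\|_p\le C_pe^{C_p\xi_L},\qquad \Prob(\tau_1\le L)\le C_pn^{-p}e^{C_p\xi_L}.
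\end{equation}

\subsection{Moment Bounds}

From now on Assumption \ref{A:growth} is also in force. It is needed to control the exceptional events above, for which a crude estimate suffices.

\begin{lemma}\label{L:crude}
For all $p,\ell,n$ we have $\|G_\ell\|_p\le C_p\ell^{C_p}e^{C_p\xi_\ell}$.
\end{lemma}

\begin{proof}
Let $\bar Y,\bar V$ be averages of at least $n$ iid copies of a non-negative pair $(Y,V)$. Expand $\bar Y^p\bar V^q$, for integers $p,q$. A fraction $O(1/n)$ of the terms contains a repeated index, so
\begin{equation}\label{E:avg}
\E\bar Y^p\bar V^q\le(\E Y)^p(\E V)^q+C_{p,q}\,n^{-1}\|Y\|_{p+q}^p\|V\|_{p+q}^q .
\end{equation}
It suffices to bound the diagonal entries of $G_\ell$. Fix $\alpha$ and drop it from the notation. Let $g_\ell$ and $Q_\ell$ be the diagonal entries with indices $0$ and $J\ne0$.

Our assumptions give $|\phi(t)|\le C|t|$ and $F(g)\le g(1-c\min(g,1))$. By \eqref{E:avg},
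\begin{equation}\label{E:g}
\E_\ell\, g_{\ell+1}^p\le g_\ell^p\big(1-c\min(g_\ell,1)+C_p/n\big).
\end{equation}
This proves the claim for $g_\ell$.

For $Q_\ell$ we use induction on $|J|$. We have $\phi(z)_J=\phi'(z_0)z_J+P_J(z)$, where $P_J$ is polynomially bounded in the coordinates of order less than $|J|$. Put $Y=\phi'(z_0)^2z_J^2$ and $V=1+\phi(z_0)^2$. Since $\phi'$ is bounded, $\E_\ell Y\le CQ_\ell$.

If $g_\ell>0$, regressing $z_J$ on $z_0$ shows that $\E_\ell Y$ is $Q_\ell$ times a convex combination of
\[
\bk{(\phi')^2}_{g_\ell}=1-ag_\ell+O(g_\ell^2)\qquad\text{and}\qquad g_\ell^{-1}\bk{t^2\phi'(t)^2}_{g_\ell}=1-3ag_\ell+O(g_\ell^2).
\]
If $g_\ell=0$, then $\E_\ell Y=Q_\ell$. So there is $g_*>0$ such that $\E_\ell Y\le Q_\ell$ whenever $g_\ell\le g_*$. For $g_\ell\ge g_*$ we have instead $\E_\ell V=1+F(g_\ell)\le(1-c)(1+g_\ell)$. Hence, for a large integer $\lambda$ and in both cases,
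\[
(\E_\ell Y)(\E_\ell V)^\lambda\le Q_\ell(1+g_\ell)^\lambda .
\]
Let $N_\ell=\|Q_\ell^{1/2}(1+g_\ell)^{\lambda/2}\|_{2p}$. Note that $Q_{\ell+1}^{1/2}\le\bar Y^{1/2}+(\overline{P_J^2})^{1/2}$ and $1+g_{\ell+1}=\bar V$. Apply \eqref{E:avg} with $q=\lambda p$ to the first term, and the inductive hypothesis to the second. This gives
\[
N_{\ell+1}\le(1+C_p/n)N_\ell+C_p\ell^{C_p}e^{C_p\xi_\ell},
\]
and iterating completes the proof.
\end{proof}

\begin{proposition}\label{P:moments}
For all $p,L,n$, we have $\|X_L\|_p\le C_pe^{C_p\xi_L}$ and $\|\delta_L\|_p\le C_p\,\xi_L^{1/2}e^{C_p\xi_L}$.
\end{proposition}

\begin{proof}
Since $L^C\le C'n^Ce^{L/n}$, Lemma \ref{L:crude} gives $\|X_L\|_{2p}\le C_pn^{C_p}e^{C_p\xi_L}$. This proves the first bound for bounded $n$.

For large $n$, let $\Omega=\{\tau>L\}$ if $L\le\ell_1$, and $\Omega=\{\tau>\ell_1,\ \tau_1>L\}$ otherwise. By Lemma \ref{L:near} and \eqref{E:Theta}, we have $\|X_L\mathbf 1_\Omega\|_p\le C_pe^{C_p\xi_L}$ and $\Prob(\Omega^c)\le C_qn^{-q}e^{C_q\xi_L}$ for every $q$. Taking $q$ large and applying Cauchy--Schwarz on $\Omega^c$ proves the first bound.

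The second follows from the first, Lemma \ref{L:near}, and
\[
\|\delta_L\|_p\le\|\delta_L\mathbf 1_{\tau>L}\|_p+\|\delta_L\|_{2p}\,\Prob(\tau\le L)^{1/2p}.\qedhere
\]
\end{proof}

\subsection{Closing the Hierarchy}

\begin{proposition}\label{P:hier}
For $\ell\le n$, we have $\E\delta_\ell=O(\xi_\ell)$ and $\kappa_k(\delta_\ell)=O(\xi_\ell^{k-1})$ for every $k\ge2$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:moments}, $\|\delta_\ell\|_p=O(\xi_\ell^{1/2})$. So tame functions of $X_\ell$ are expandable in $\delta_\ell$, with $\epsilon=\xi_\ell$. Taking expectations in \eqref{E:lin} gives $\E\delta_{\ell+1}=T_\ell\E\delta_\ell+O(1/n)$. The first claim now follows from Lemma \ref{L:infinite}.

We prove by induction on $s\ge1$ that
\begin{equation}\label{E:Hs}
\kappa_k(\delta_\ell)=O(\xi_\ell^{\min(k-1,s)})\qquad\text{for all }k\ge2,\ \ell\le n.
\end{equation}
The moment bound gives $\kappa_k(\delta_\ell)=O(\xi_\ell^{k/2})$, which settles $s=1$. Assume \eqref{E:Hs}. We must show that $\kappa_k(\delta_\ell)=O(\xi_\ell^{s+1})$ for $k\ge s+2$. For $k\ge2s+2$ this again follows from the moment bound. We descend in $k$, so we may assume it for all orders greater than $k$.

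Consider \eqref{E:total}, rescaled as in Lemma \ref{L:tame}. By Lemma \ref{L:delta}(i) and $1/n\le\xi_\ell$, a partition with $b<k$ blocks contributes
\[
O\big(n^{b-k}\xi_\ell^{\min(b-1,s)}\big)=O\big(n^{-1}\xi_\ell^{\min(k-2,s)}\big)=O\big(\ell^{-1}\xi_\ell^{s+1}\big).
\]
The partition into singletons contributes $\kappa_k(T_\ell\delta_\ell+\ell^{-1}q_\ell(X_\ell))$. Expand this by multilinearity. Every term containing $q_\ell$ is $O(\ell^{-1}\xi_\ell^{s+1})$ by Lemma \ref{L:delta}(ii). Therefore
\[
\kappa_k(\delta_{\ell+1})=T_\ell^{\otimes k}\kappa_k(\delta_\ell)+O(\ell^{-1}\xi_\ell^{s+1}).
\]
Products of the $T_j$ are bounded, and $\sum_{j<\ell}j^{-1}\xi_j^{s+1}\le\xi_\ell^{s+1}$. This completes both inductions.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T:uniform}]
Recall that $\kappa_k(G_L)=(aL)^{-k}\kappa_k(X_L)$. For $L\le n$, Proposition \ref{P:hier} gives $\kappa_k(G_L)=O(L^{-1}n^{1-k})$ for all $k\geq1$. For $L\ge n$, Proposition \ref{P:moments} gives $\kappa_k(G_L)=O(L^{-k}e^{CL/n})$, and $L^{-k}\le L^{-1}n^{1-k}$.

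It remains to remove the exponential factor when there are no derivatives and $L\ge n$. By H\"older's inequality it suffices to show $\E g_L^k\le CL^{-1}n^{1-k}$, with $g_\ell$ as in Lemma \ref{L:crude}. We have $F(g)\le g-cg^2/(1+g)$, and $g^2/(1+g)$ is convex. So Jensen's inequality gives
\[
\E g_{\ell+1}\le\E g_\ell-\frac{c(\E g_\ell)^2}{1+\E g_\ell},
\]
and hence $\E g_\ell\le C/\ell$. Now let $n$ be large. The bracket in \eqref{E:g} is at most $1-1/n$ unless $g_\ell\le C/n$. Therefore
\[
\E g_{\ell+1}^k\le(1-1/n)\E g_\ell^k+Cn^{-k}\E g_\ell\le(1-1/n)\E g_\ell^k+Cn^{-k}\ell^{-1}.
\]
Iterating from $\E g_n^k\le Cn^{-k}$ gives $\E g_L^k\le CL^{-1}n^{1-k}$.
\end{proof}

\section{Proof of Theorem \ref{T:constants}}\label{S:constants}

Take one input, $r=0$, and $\ell\le n$. Put $\gamma_k(\ell)=\kappa_k(X_\ell)$ and $\varepsilon_\ell=\xi_\ell+\ell^{-1}\log(\ell+1)$. By Lemma \ref{L:infinite} and Proposition \ref{P:hier}, $\gamma_1=1+O(\varepsilon_\ell)$. By Lemma \ref{L:delta}(i), the joint cumulant of $b$ tame functions of $X_\ell$ is $O(\xi_\ell^{b-1})$. Formula \eqref{E:LS} gives
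\[
\kappa(X_\ell^2,\underbrace{X_\ell,\dots,X_\ell}_{j})=\gamma_{j+2}+\Sigma_j,\qquad \Sigma_j:=\sum_{i=0}^j\binom ji\gamma_{i+1}\gamma_{j-i+1}.
\]
In \eqref{E:total}, partitions with at most $k-2$ blocks contribute $O(\ell^{-2}\xi_\ell^{k-1})$. For the other partitions we insert $f_\ell=X+\ell^{-1}(X-X^2)+O_t(\ell^{-2})$ and $c_{2,\ell}=2X^2+O_t(\ell^{-1})$. For $k\ge2$ we obtain
\begin{equation}\label{E:gamma}
\gamma_k(\ell+1)=\gamma_k+\frac k\ell(\gamma_k-\Sigma_{k-1})+\frac{k(k-1)}n\Sigma_{k-2}+O(\ell^{-1}\xi_\ell^{k-1}\varepsilon_\ell),
\end{equation}
with the right side evaluated at layer $\ell$.

Let $\Lambda(\theta)=\arcsin^2\sqrt\theta=\sum_{k\ge1}\lambda_k\theta^k/k!$. The classical series $\arcsin^2x=\frac12\sum_{k\geq1}(2x)^{2k}/(k^2\binom{2k}k)$ shows that $\lambda_k$ is the constant $C_{2k}$ of the theorem. Put $s_j=\sum_{i=0}^j\binom ji\lambda_{i+1}\lambda_{j-i+1}$. Comparing coefficients in the identity $\Lambda=\theta(1-\theta)(\Lambda')^2$ gives
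\begin{equation}\label{E:lambda}
\lambda_k=ks_{k-1}-k(k-1)s_{k-2}.
\end{equation}

We show by induction on $k$ that $e_k(\ell):=\gamma_k(\ell)-\lambda_k\xi_\ell^{k-1}$ is $O(\xi_\ell^{k-1}\varepsilon_\ell)$. This holds for $k=1$. If it holds for all orders below $k$, then
\[
\Sigma_{k-2}=\xi_\ell^{k-2}(s_{k-2}+O(\varepsilon_\ell)),\qquad \Sigma_{k-1}=\xi_\ell^{k-1}(s_{k-1}+O(\varepsilon_\ell))+2e_k(\ell).
\]
Substituting into \eqref{E:gamma} and using \eqref{E:lambda}, we find
\[
e_k(\ell+1)=(1-k/\ell)\,e_k(\ell)+O(\ell^{-1}\xi_\ell^{k-1}\varepsilon_\ell),\qquad e_k(1)=O(n^{1-k}).
\]
Hence $|e_k(L)|\le C\sum_{\ell\le L}(\ell/L)^k\ell^{-1}\xi_\ell^{k-1}\varepsilon_\ell=O(\xi_L^{k-1}\varepsilon_L)$. Finally, $\widehat\kappa_{2k}^{(L)}=\gamma_k(L)/\bar X_L^k$ and $\bar X_L=1+O(\varepsilon_L)$. \qed

\section{Proof of Theorem \ref{T:limit}}

Given $X_L$, the jets $\sqrt{aL}\,z_i^{(L)}$ are iid $\cN(0,X_L)$. So it suffices to find the limit law of $X_L$. If $\xi=0$, Lemmas \ref{L:infinite} and \ref{L:near} give $X_L\to\rho$ in probability. Suppose then that $\xi>0$.

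We use the notation and conditioning of \S\ref{S:gauge}. Define
\[
M_\ell=H_{\ell_1}+\sum_{\ell_1\le j<\ell\wedge\tau_1}\omega_j,
\]
and restrict to $\ell\le(\xi+1)n$. By \eqref{E:Theta}, with probability tending to one $\tau_1$ lies beyond this range. By \eqref{E:R}, $\max_{\ell\geq\ell_1}|M_\ell-H_\ell|\to0$ in probability. Also $H_{\ell_1}\to\rho$ in probability.

By \eqref{E:BDG} and \eqref{E:Hbound}, $\|M_\ell-M_j\|_p\le C_p(|\ell-j|/n)^{1/2}$. So the linearly interpolated processes $t\mapsto M_{nt}$ are tight, with bounded moments of all orders. Wick's formula gives
\[
n\,\E_\ell\big[(\omega_\ell)_{ij}(\omega_\ell)_{i'j'}\big]=(H_\ell)_{ii'}(H_\ell)_{jj'}+(H_\ell)_{ij'}(H_\ell)_{ji'} .
\]
By uniform integrability, every subsequential limit is therefore a continuous $\cP$-valued martingale $\mathcal H$ with
\begin{equation}\label{E:MP}
\mathcal H_0=\rho,\qquad d[\mathcal H_{ij},\mathcal H_{i'j'}]=(\mathcal H_{ii'}\mathcal H_{jj'}+\mathcal H_{ij'}\mathcal H_{ji'})\,dt .
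\end{equation}

It\^o's formula shows that the process \eqref{E:H} solves \eqref{E:MP}. It has constant rank, because $g_t$ is an invertible matrix times $g_0$. We claim that \eqref{E:MP} determines the law. If $v\in\ker\rho$, then $v^T\mathcal H_tv$ is a non-negative martingale started at $0$, so it vanishes. We may thus restrict to matrices on the range of $\rho$. There \eqref{E:MP} is the martingale problem for
\[
d\mathcal H=\mathcal H^{1/2}\,\frac{d\beta+d\beta^T}{\sqrt2}\,\mathcal H^{1/2},
\]
started in the open positive definite cone, on which the coefficients are smooth. So the law is unique up to the exit time from that cone. The solution \eqref{E:H} never exits, which proves the claim.

Each constant term of $\mu\mathcal H_t$ is a geometric Brownian motion $e^{\sqrt2w_t-t}$, and in particular is positive. By \eqref{E:undo} and the continuous mapping theorem,
\[
X_L\Longrightarrow(\mathcal B^{-1/2}\otimes\mathcal B^{-1/2})\,\mathcal H_\xi,\qquad \mathcal B=\int_0^1\mu\mathcal H_{\xi s}\,ds .
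\]
This is the first assertion. At a single input,
\[
\mathcal B/\mathcal H_\xi=\int_0^1e^{\sqrt2(w_{\xi s}-w_\xi)+\xi(1-s)}\,ds,
\]
and time reversal and Brownian scaling give the second. Convergence of moments follows from Proposition \ref{P:moments}. \qed

\section{Proof of Theorem \ref{T:positive}}

\subsection{Homogeneous Non-linearities}

If $\sigma$ is $1$-homogeneous, criticality forces $C_b=0$ and $C_W=2/(a_+^2+a_-^2)$. Then $X_\ell:=G_\ell/K_*$ is a product of $\ell-1$ independent averages of iid variables with mean $1$ and variance $v$. So $f_\ell(X)=X$, each $c_{b,\ell}$ is a fixed multiple of $X^b$, and $c_{2,\ell}=vX^2$. By \eqref{E:BDG} and Gronwall's inequality, $\|X_\ell-1\|_p=O(\xi_\ell^{1/2})$ for $\ell\le n$.

The proof of Proposition \ref{P:hier} therefore applies, with $T_\ell=I$ and $q_\ell=0$. In place of \eqref{E:gamma} we get
\[
\gamma_k(\ell+1)=\gamma_k+\binom k2\frac vn\Sigma_{k-2}+O(\ell^{-1}\xi_\ell^{k-1}\varepsilon_\ell).
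\]
Summing, and using induction on $k$, gives $\gamma_k(L)=\xi_L^{k-1}(\lambda_k+o(1))$ as $L\to\infty$ and $\xi_L\to0$. Now $\lambda_1=1$ and
\[
2(k-1)\lambda_k=v\sum_{i=1}^{k-1}\binom ki\,i(k-i)\,\lambda_i\lambda_{k-i}.
\]
For $v=1$ this is the recursion that counts labeled trees by deleting an edge. So $\lambda_k=k^{k-2}v^{k-1}$.

\subsection{The Converse}

Suppose first that $F(K)=K$ for all $K>0$. By uniqueness for Laplace transforms,
\[
2C_b+C_W(\sigma(t)^2+\sigma(-t)^2)=2t^2.
\]
Hence $C_b=0$, and $\sqrt{C_W/2}\,(\sigma(t),\sigma(-t))=t\,e(t)$ for $t>0$, where $e(t)\in\R^2$ is a unit vector. It follows that
\[
1=C_W\bk{(\sigma')^2}_{K_*}=1+\bk{t^2|e'(|t|)|^2}_{K_*}.
\]
So $e$ is constant and $\sigma$ is $1$-homogeneous.

Now let $\sigma$ not be $1$-homogeneous. Since $F$ is real analytic on $(0,\infty)$, there are $d\ge2$ and $\vartheta\ne0$ such that
\[
F(K)=K+\vartheta(K-K_*)^d+O(|K-K_*|^{d+1}).
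\]
Also $v:=c_2(K_*)>0$, because $\sigma$ is continuous and not constant. We compute $t_k(\ell)=\lim_{n\to\infty}n^{k-1}\kappa_k(G_\ell)$ for $k\ge2$ and fixed $\ell$.

Expand \eqref{E:total} around $K_\ell=K_*$ as in \S\ref{S:fixed}, and apply \eqref{E:LS}. By \eqref{E:fixed}, only partitions $\nu$ with no singletons and with equality in \eqref{E:connect} survive in the limit. So the limits exist by induction on $\ell$. Moreover, $t_k(\ell+1)$ is a polynomial in the $t_j(\ell)$ with coefficients independent of $\ell$.

Suppose $t_j(\ell)=O(\ell^{j-1})$ for $2\le j<k$. Then the partitions $\pi$ with fewer than $k$ blocks contribute $O(\ell^{k-2})$ to $t_k(\ell+1)$. The remaining term is the $k$-th cumulant of $F(G_\ell)$, and the linear part of $F$ contributes $t_k(\ell)$ to it. Any other contribution involves a monomial of degree at least $d$. Its factors lie in distinct blocks of $\nu$, each of size at least two, so $k-1\ge d$.

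By induction, then, $t_k(\ell)=O(\ell^{k-1})$ for $2\le k\le d$. In particular $t_2(\ell)=v(\ell-1)$. For $k=d+1$, the only extra contributions pair the factors of one monomial of degree $d$ with $d$ linear monomials. There are $(d+1)\,d!$ of them, so
\[
t_{d+1}(\ell+1)=t_{d+1}(\ell)+(d+1)!\,\vartheta\,t_2(\ell)^d+O(\ell^{d-1}).
\]
Therefore $t_{d+1}(L)=d!\,\vartheta v^dL^{d+1}+O(L^d)$. Conjecture \ref{C:H}(a) would imply $t_{d+1}(L)=O(L^d)$, so it fails. This proves (i).

\subsection{An Example with No Limit}

For the parameters in (ii), $F(K)=K+\frac34(K-1)^2$ and $C_W\bk{(\sigma')^2}_1=1$. So the network is critical at $1$.

Put $u_\ell=G_\ell-1\ge-1/2$, and let $\tau$ now be the first $\ell$ with $G_\ell\ge2$. For $\ell<\tau$, the variable $u_{\ell+1}$ has conditional mean $u_\ell+\frac34u_\ell^2$. Its conditional variance lies between $c/n$ and $C/n$, and its third absolute central moment is $O(n^{-3/2})$.

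Fix $\eta\in(0,1)$ and let $\psi(u)=u+\frac12\sqrt{u^2+\eta^2}$. This function is convex, satisfies $\psi'\ge1/2$, has bounded third derivative, and obeys $\psi''\ge c/\eta$ on $[-2\eta,2\eta]$. Use Jensen's inequality when $|u_\ell|>\eta$, and Taylor's formula otherwise. For $n$ large in terms of $\eta$, we get
\[
\E_\ell\psi(u_{\ell+1})\ge\psi(u_\ell)+\frac c{\eta n}\qquad\text{for }\ell<\tau,
\]
with $c$ independent of $\eta$.

Let $t=\lfloor L/2\rfloor$. Before time $\tau$ the conditional means are bounded, and the conditional variances up to time $t$ sum to $O(t/n)=O(1)$. Hence $\E\psi(u_{\tau\wedge t})\le C$. Optional stopping gives $\Prob(\tau>t)\le C\eta n/(t-1)$. Since $\eta$ is arbitrary, $\Prob(\tau>t)\to0$.

If $G_\ell\ge2$, then $F(G_\ell)\ge G_\ell+\frac3{16}G_\ell^2$, and the conditional fourth central moment of $G_{\ell+1}$ is at most $CG_\ell^8n^{-2}$. So $G_{\ell+1}\ge G_\ell+\frac18G_\ell^2$ with conditional probability $1-O(n^{-2})$. A union bound over $O(n)$ layers shows that $G_L\to\infty$ in probability, which proves (ii). \qed

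\appendix

\section{Infinite Width Analysis: Proof of Lemma \ref{L:infinite}}\label{A:infinite}

At a single input, $0<F(K)<K$ for $K>0$ forces $K_\ell\downarrow0$. Since $F(K)=K-aK^2+O(K^3)$, we get $K_{\ell+1}^{-1}-K_\ell^{-1}\to a$. So the constant terms of $\mu\bar X_\ell$ tend to $1$. By Cauchy--Schwarz, all constant terms of $\bar X_\ell$ are at most $1+o(1)$ in modulus.

Put $e_\ell=\mu\bar X_\ell-1$. By \eqref{E:f}, as long as $|\bar X_\ell|\le4$,
\begin{equation}\label{E:det}
e_{\ell+1}=(1-\ell^{-1})e_\ell-\ell^{-1}e_\ell^2+O(\ell^{-2}),\qquad |\bar X_{\ell+1}-\bar X_\ell|\le\ell^{-1}|e_\ell||\bar X_\ell|+O(\ell^{-2}).
\end{equation}
Let $C_1\geq1$ bound both implicit constants. Fix $\ell_0\ge32C_1$ so large that the constant terms of $e_{\ell_0}$ are at most $1/16$ in modulus, and those of $\bar X_{\ell_0}$ at most $3/2$.

For $\varepsilon>0$, the map $u_{\alpha,J}\mapsto\varepsilon^{|J|}u_{\alpha,J}$ is an automorphism of $\cR$ that commutes with $\phi$. It therefore carries $(\bar X_\ell)$ to another orbit of the same maps $f_\ell$, and the conclusions about convergence are invariant under it. Taking $\varepsilon$ small, we may thus assume $|e_{\ell_0}|\le1/8$ and $|\bar X_{\ell_0}|\le2$.

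We claim that for all $\ell\ge\ell_0$,
\[
|e_\ell|\le\tfrac18(\ell_0/\ell)^{1/2},\qquad|\bar X_\ell|\le4 .
\]
Assume this up to $\ell$. By \eqref{E:det} and $\ell_0\ge32C_1$,
\[
|e_{\ell+1}|\le\Big(1-\frac3{4\ell}\Big)|e_\ell|+\frac{C_1}{\ell^2}\le\frac18\Big(\frac{\ell_0}\ell\Big)^{1/2}\Big(1-\frac1{2\ell}\Big)\le\frac18\Big(\frac{\ell_0}{\ell+1}\Big)^{1/2}.
\]
Also $\sum_{j=\ell_0}^\ell|e_j|/j\le3/8$, so $|\bar X_{\ell+1}|\le e^{3/8}(2+2C_1/\ell_0)<4$. This proves the claim.

Now \eqref{E:det} gives $\ell e_{\ell+1}=(\ell-1)e_\ell+O(\ell^{-1})$, so $e_\ell=O(\ell^{-1}\log\ell)$. Hence $\bar X_{\ell+1}-\bar X_\ell=O(\ell^{-2}\log\ell)$, which proves the first assertion.

Differentiating \eqref{E:f} yields
\[
T_\ell=I-\ell^{-1}\Pi+O(\ell^{-2}\log(\ell+1)),\qquad \Pi Y:=m(Y)\rho .
\]
Since $\mu(\Pi Y)=\mu Y$, the map $\Pi$ is a projection. In the norm $|\Pi Y|+|Y-\Pi Y|$, each $I-\ell^{-1}\Pi$ is a contraction. The errors are summable, so products of the $T_\ell$ are bounded. \qed

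\section{Proof of Proposition \ref{P:sharp}}

(i) Let $0\le\chi\le1$ be smooth, supported in $[-\frac12,\frac12]$, and equal to $1$ on $[-\frac14,\frac14]$. Define an odd function by
\[
s(t)=\sum_{j\ge1}4^j\chi(32^j(t-2^j))\qquad\text{for }t\ge0.
\]
Its derivatives are polynomially bounded, it vanishes on $[-1,1]$, and it is square integrable. Hence $\bk{s^2}_K^{1/2}\le C\min(K^{3/2},1)$. On the other hand, $\sqrt K-\bk{\tanh^2}_K^{1/2}\ge c\min(K^{3/2},1)$. So $\sigma=\tanh+\varepsilon s$ satisfies Assumption \ref{A:class} for small $\varepsilon>0$.

Take one input and $R=Cn^2$ with $C$ large. If $G_\ell\ge R$, choose $j$ with $2^j\le\sqrt{G_\ell}<2^{j+1}$. With conditional probability at least $cG_\ell^{-3}\ge G_\ell^{-4}$, the first neuron lands on the plateau around $2^j$. In that case $G_{\ell+1}\ge\varepsilon^2G_\ell^2/(16n)\ge G_\ell^{3/2}$. So $Y_\ell=G_\ell^{16}\mathbf 1_{G_\ell\ge R}$ satisfies $\E_\ell Y_{\ell+1}\ge Y_\ell^{5/4}$.

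A plateau at distance of order $n$ from the origin gives $\Prob(G_2\ge R)\ge e^{-Cn^2}$. By Jensen's inequality,
\[
\E G_L^{16}\ge e^{-Cn^2}R^{16(5/4)^{L-2}}.
\]
This tends to infinity for $L=\lceil\sqrt n\rceil$. But $\E G_L\le G_1$, so Conjecture \ref{C:H}(a) would keep $\E G_L^{16}$ bounded.

(ii) Index the value at $x$ by $0$ and the derivative $\partial_2$ by $1$. By reflection symmetry, $(K_\ell)_{01}=0$. Hence
\[
(K_{\ell+1})_{11}=\bk{(\phi')^2}_{(K_\ell)_{00}}(K_\ell)_{11}.
\]
The factor here is positive and equals $1-\ell^{-1}+O(\ell^{-2}\log(\ell+1))$. So $\rho_{11}>0$, while $\rho_{01}=0$.

Let $\mathcal D=\mathcal H_{11}-\mathcal H_{01}^2/\mathcal H_{00}$. By \eqref{E:MP} and It\^o's formula, $d\mathcal D=-\mathcal D\,dt+\sqrt2\,\mathcal D\,dw'$, where the Brownian motion $w'$ is independent of $\mathcal H_{00}$. Thus $\E\mathcal D_\xi^3=\rho_{11}^3e^{3\xi}$.

The derivative coordinate of $\mathcal B^{-1/2}y$ is $\mathcal B_0^{-1/2}y_1$ plus an $\mathcal H$-measurable multiple of $y_0$. Its conditional variance is therefore at least $\mathcal D_\xi/\mathcal B_0$. The variable $\mathcal B_0$ has mean $1$ and is independent of $\mathcal D_\xi$. By Jensen's inequality, the sixth moment of that coordinate is at least $15\rho_{11}^3e^{3\xi}$. \qed

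\end{document}
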